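# Exact exponents for the timing jitter and the mass in soliton transmission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche and Gautier proved non-matching upper and lower bounds for the small-noise tails of the mass and the arrival time of a soliton of the stochastic cubic Schrödinger equation. We determine the exponents. For every additive or multiplicative noise they allow, we prove a sample-path large deviation principle for the arrival time at speed $\varepsilon T^3$, jointly in the noise strength $\varepsilon$ and the fibre length $T$. In the white-noise limit we find the mass exponent for every $T$. We also find the exponent of the receiver's error probability, with relative error $O(1/T)$, for windows up to a fixed multiple of $T$. It is given by Bessel functions and is not Gaussian.

## 1. Setting and results

Let $L^2=L^2(\mathbb R;\mathbb C)$, with real inner product $\langle f,g\rangle=\operatorname{Re}\int f\bar g$ and norm $\|\cdot\|$. Let $\Sigma=\{f\in H^1:xf\in L^2\}$ and $\Sigma^{1/2}=\{f\in H^1:|x|^{1/2}f\in L^2\}$. Let $W=\sum_jB_j\phi_j$, where the $B_j$ are independent real Brownian motions and $\phi_j=\Phi e_j$ for an orthonormal basis $(e_j)$ of the real Hilbert space $L^2$. We study the two equations of [DG] under the hypotheses made there:
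$$i\,du=(u_{xx}+|u|^2u)\,dt+\sqrt\varepsilon\,dW,\qquad \sum\|\phi_j\|_\Sigma^2<\infty;\tag{A}$$
$$i\,du=(u_{xx}+|u|^2u)\,dt+\sqrt\varepsilon\,u\circ dW,\qquad \phi_j\text{ real},\quad \sum\|\phi_j\|_{H^s}^2<\infty,\ s>\tfrac32.\tag{M}$$
The mass is $N(u)=\|u\|^2$ and the arrival time is $Y(u)=\int x|u|^2$. The soliton profile is $Q_A=\sqrt2A\operatorname{sech}(Ax)$, and $N(Q_A)=4A$.

A *white-noise approximation* is a sequence of admissible operators $\Phi_n$ with $\|\Phi_n\|_{L^2\to L^2}\le1$ and $\Phi_nf\to f$ in $L^2$ for every $f$ (every real $f$ for (M)). The projections onto the first $n$ Hermite functions are an example. For a set $B$, the symbol $\mathcal E(B)$ denotes either of
$$\liminf_{n\to\infty}\liminf_{\varepsilon\to0}\big(-\varepsilon\log\mathbb P(u(T)\in B)\big),\qquad \limsup_{n\to\infty}\limsup_{\varepsilon\to0}\big(-\varepsilon\log\mathbb P(u(T)\in B)\big),$$
where $u$ solves (A) with $\Phi=\Phi_n$. Every statement about $\mathcal E$ applies to both.

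### 1.1 Previous results

The best rigorous bounds I know are those of [DG]; the mass bounds go back to Gautier [G]. They are deduced from a large deviation principle (LDP) at fixed $T$.

* For $u_0=0$: $\ \frac{m}{8T}\le\mathcal E(N\ge m)\le\frac{(12+\pi^2)m}{18T}$.
* For $u_0=Q_1$ and $0<m<4$: $\ \frac{(4-m)^2}{8T(8-m)}\le\mathcal E(N\le m)\le\frac{(12+\pi^2)(2-\sqrt m)^2}{18T}$.
* For (A) with fixed $\Phi$ and $u_0=Q_A$, the exponent of $\{Y\ge R\}$ is at least $(1-o(1))R^2/(128AT^3\|\Phi\|^2_{L^2\to\Sigma})$ as $T\to\infty$. In a white-noise limit it is at most $\pi^2R^2/(128A^3T^3)$.
* For (M), this exponent is at least $9R^2/(512A^2T^3\|\Phi\|^2_{L^2\to W^{1,\infty}})$. An opposite bound is proved only for a different equation, with an extra noise $xu\circ dB$.

Later LDPs for stochastic Schrödinger equations, such as [ZLZ, RMM], treat other noises on a fixed time interval. Long-time results for stochastic KdV solitons include [dBG, WH, HZ].

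In physics, the $T^3$ law is due to Gordon and Haus [GH]. Falkovich, Kolokolov, Lebedev and Turitsyn [FKLT] predicted the mass exponent, the constant $9/8$ below and a Bessel-function optimal path. They used a formal saddle-point calculation in which radiation is neglected. See also [Ho] for non-Gaussianity in the reduced model.

### 1.2 New results

Define $\sigma\ge0$ by
$$\sigma(q)^2=\frac1{2A^2}\sum_j\Big|\int\phi_j'(x)Q_A(x-q)\,dx\Big|^2\quad\text{for (A)},$$
$$\sigma(q)^2=\frac1{4A^2}\sum_j\Big(\int\phi_j'(x)Q_A(x-q)^2dx\Big)^2\quad\text{for (M)}.$$
This function is bounded and Lipschitz, and it lies in $L^2(\mathbb R)$ by Young's inequality. For $q\in C[0,1]$ and $r>0$ put
$$I(q)=\inf\Big\{\tfrac12\int_0^1k^2:\ \ddot q=\sigma(q)k,\ q(0)=\dot q(0)=0\Big\},\qquad \mathcal J(r)=\inf_{q(1)\ge r}I(q).$$

**Theorem 1 (sharp Gordon–Haus law).** Let $u$ solve (A) or (M) with $u_0=Q_A$ and any admissible $\Phi$. Let $T\to\infty$ and $\varepsilon\to0$ along any sequence. Put $\kappa=\varepsilon T^3$ and $q_T(s)=Y(u(Ts))/(4A)$.

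(a) If $\kappa\to0$, then $q_T$ satisfies the LDP in $C[0,1]$ with speed $\kappa$ and good rate function $I$. For every $R>0$,
$$\varepsilon T^3\log\mathbb P\big(Y(u(T))\ge R\big)\longrightarrow-\mathcal J\big(R/(4A)\big).$$

(b) If $\kappa\to\kappa_0\in(0,\infty)$, then $q_T$ converges in law to the solution of $d\dot q=\sqrt{\kappa_0}\,\sigma(q)\,dB$, $q(0)=\dot q(0)=0$.

(c) $\mathcal J(r)<\infty$ if and only if $\sigma(0)>0$. In that case $\mathcal J(r)\sim3r^2/(2\sigma(0)^2)$ as $r\to0$, and $\mathcal J(r)\ge2r^3/(9\|\sigma\|^2)$ for all $r>0$.

(d) Along a white-noise approximation, $\mathcal J(R/(4A))$ tends to $\frac{9R^2}{128A^3}$ for (A) and to $\frac{45R^2}{512A^5}$ for (M).

By a diagonal argument, (a) includes the order of limits in [DG], where $\varepsilon\to0$ first.

**Theorem 2 (white-noise limit, any $T>0$).**

(a) Let $u_0\in\Sigma$ and $m_0=N(u_0)$. Then $\mathcal E(N\ge m)$ for $m>m_0$, and $\mathcal E(N\le m)$ for $0<m<m_0$, are equal to
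$$\frac{(\sqrt m-\sqrt{m_0})^2}{2T}.$$

(b) Let $u_0=Q_A$. Suppose also that $\Phi_nf\to f$ in $\Sigma$ for all $f\in\Sigma$, as holds for Hermite projections. Then $\mathcal E(Y\ge R)=0$ for every $R$.

Thus, for $Y$, the limits $T\to\infty$ and $n\to\infty$ do not commute. White noise can cheaply place a tiny mass very far away. For white noise we therefore consider the median of the pulse, and the error event of the receiver described in [DG] with threshold half the emitted mass:
$$B_R=\Big\{f:\int_R^\infty|f|^2\ge\int_{-\infty}^R|f|^2\Big\},\qquad B_R'=\Big\{f:\int_{-R}^R|f|^2\le2A\Big\}.$$
Let $\Lambda$ be the even analytic function near $0$ given for $\lambda>0$, in terms of Bessel functions, by
$$\Lambda(\lambda)=\frac{2\lambda}{\sqrt3}\,\frac{J_{3/4}\big(\lambda/(2\sqrt3)\big)}{J_{-1/4}\big(\lambda/(2\sqrt3)\big)}=\frac29\lambda^2+\frac2{567}\lambda^4+O(\lambda^6).$$
Let $\mathcal G$ be its Legendre transform near $0$: $\mathcal G(y)=\lambda y-\Lambda(\lambda)$, where $\Lambda'(\lambda)=y$. Then
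$$\mathcal G(y)=\frac98y^2-\frac{81}{896}y^4+O(y^6).$$

**Theorem 3 (non-Gaussian jitter law).** There are absolute constants $y_0,T_0>0$ such that, for $u_0=Q_A$, $A^2T\ge T_0$ and $0<R\le y_0AT$,
$$\mathcal E(B_R)=\frac AT\,\mathcal G\Big(\frac R{AT}\Big)\Big(1+O\Big(\frac1{A^2T}\Big)\Big),$$
with an absolute implied constant. The same formula holds for $\mathcal E(B'_R)$ if also $AR\ge\log(A^2T)$.

The main point is that no forcing, however rough, can do better by exciting radiation. In this range, this justifies the reduction to soliton parameters used in [FKLT]. I do not determine the best $y_0$. Some restriction on $R$ is needed, since Theorem 2(a) gives $\mathcal E(B_R')\le(2-\sqrt2)^2A/(2T)$ for all $R$.

## 2. Standard facts

Let $u^h$ be the solution of
$$u_t=-i(u_{xx}+|u|^2u)+h,\qquad u(0)=u_0,\tag{1}$$
and let $\mathcal C(h)=\frac12\int_0^T\|h\|^2dt$ be the cost of $h$.

**(F1)** (Strichartz theory, [C].) For $u_0\in L^2$ and $h\in L^1(0,T;L^2)$, equation (1) has a unique solution in $C([0,T];L^2)\cap L^4(0,T;L^\infty)$. It depends continuously on $(u_0,h)$, and higher regularity persists. On intervals of length at most $1$, its $L^4L^\infty$ norm is bounded in terms of $\|u_0\|+\|h\|_{L^1L^2}$. The same fixed-point argument gives local solutions when $h$ is a bounded, locally Lipschitz function of $u\in L^2$.

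**(F2)** ([DG, Theorem 2.1].) For $u_0\in\Sigma$, solutions of (A) and (M) have paths in $C([0,T];\Sigma^{1/2})$. For (A) and fixed $T$, they satisfy the LDP in this space with speed $\varepsilon$ and rate $w\mapsto\inf\{\mathcal C(k):w=u^{-i\Phi k}\}$.

**(F3)** (Weinstein [W].) Let $L_+=-\partial_x^2+a^2-3Q_a^2$ and $L_-=-\partial_x^2+a^2-Q_a^2$. The operator $w\mapsto L_+\operatorname{Re}w+iL_-\operatorname{Im}w$ has essential spectrum $[a^2,\infty)$ and kernel $\operatorname{span}_{\mathbb R}\{Q_a',iQ_a\}$. Its quadratic form is $H^1$-coercive on $\{Q_a,Q_a',iQ_a\}^\perp$.

**(F4)** ([dBD].) Itô's formula holds for $N$ and for $H(u)=\|u_x\|^2-\frac12\int|u|^4$ along solutions of (A) and (M). The same regularisation gives it for the other quadratic functionals in Section 3.

## 3. Proof of Theorem 1

Assume that $\kappa$ is bounded and $T$ is large. Constants may depend on $A$, $\Phi$ and the bound on $\kappa$. Call an event *negligible* if its probability is at most $C\exp(-cT^{1/4}/\kappa)$. For a continuous martingale with $M_0=0$ and $\langle M\rangle\le V$, we use
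$$\mathbb P(\sup|M|\ge\rho)\le2e^{-\rho^2/(2V)}.\tag{2}$$

In Itô form, both equations read
$$du=-i(u_{xx}+|u|^2u)\,dt+\sqrt\varepsilon\sum g_j(u)\,dB_j+\varepsilon g_0(u)\,dt.$$
For (A), $g_j=-i\phi_j$ and $g_0=0$. For (M), $g_j=-i\phi_ju$ and $g_0=-\frac12\sum\phi_j^2u$. In both cases $\sum_{j\ge0}\|g_j(u)\|_{H^1}^2$ is bounded on bounded subsets of $H^1$.

### Step 1: stability

Let $d(u)$ be the $H^1$ distance from $u$ to the orbit $\{e^{i\theta}Q_A(\cdot-X)\}$. Put
$$\mathcal L=H+A^2N-(H+A^2N)(Q_A)+K(N-4A)^2.$$
For a large constant $K$, (F3) gives $\mathcal L\ge cd^2$ when $d$ is small; the last term controls the direction $Q_A$. Also $\|\mathcal L'(u)\|_{H^{-1}}\le Cd(u)$, since $\mathcal L'$ vanishes on the orbit.

Let $\eta=T^{-7/8}$. Stop all martingales at $T\wedge t_*$, where $t_*$ is the first time at which $d(u)=\eta$. The noiseless flow conserves $\mathcal L$. So up to this time,
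$$\mathcal L(u(t))\le C\varepsilon T+M_t,\qquad\langle M\rangle\le C\varepsilon T\eta^2.$$
Since $\varepsilon T=\kappa T^{-2}=o(\eta^2)$, inequality (2) shows that $\{t_*\le T\}$ is negligible. For $t<t_*$ write
$$u=e^{i\theta}Q_A(\cdot-X)+w,\qquad\|w\|_{H^1}\le\eta.$$
No regularity of $X$ or $\theta$ in time is needed.

### Step 2: $Y$ locates the soliton

Let $L=T^{1/4}$. Choose $\chi$ smooth and odd, with $\chi(x)=x$ on $[-L,L]$, $0\le\chi'\le1$ and $|\chi|\le2L$. Put
$$Y_\chi=\int\chi|u|^2,\qquad P=2\langle iu_x,u\rangle,\qquad P_\chi=2\langle i\chi'u_x,u\rangle.$$
Itô's formula gives
$$dY=P\,dt+O(\varepsilon)dt+dM^Y,\qquad dY_\chi=P_\chi\,dt+O(\varepsilon)dt+dM^\chi,$$
where both brackets are at most $C\varepsilon T$. For (A) this uses $|\chi|\le|x|$ and $\sum\|x\phi_j\|^2<\infty$. For (M) the last two terms of each equation vanish. By (2), both martingales are bounded by $T^{-1/2}$ outside a negligible event, which we discard.

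The current $\operatorname{Re}(i\bar ff_x)$ vanishes for $f=e^{i\theta}Q_A(\cdot-X)$. Hence $|P_\chi|\le C\eta$ and $|Y_\chi|\le CT^{1/8}$. On the other hand,
$$Y_\chi=\int\chi(x)Q_A(x-X)^2dx+O(L\eta).$$
The integral is odd and nondecreasing in $X$, and it equals $4AX+O(e^{-cL})$ for $|X|\le L/2$. It follows that $|X|\le L/2$.

Therefore $P-P_\chi=O(\eta^2+e^{-cL})$, and so $Y-Y_\chi=O(T^{-1/2})$. We conclude that
$$X(t)=q_T(t/T)+O(T^{-1/2}),\qquad0\le t\le T.\tag{3}$$

### Step 3: the bracket of the momentum

We have
$$dP=O(\varepsilon)dt+dM^P,\qquad d\langle M^P\rangle=\varepsilon D(u)\,dt,\qquad D(u)=\sum_{j\ge1}\langle4iu_x,g_j(u)\rangle^2.$$
For (M),
$$D=4\sum\Big(\int\phi_j'|u|^2\Big)^2=16A^2\sigma(X)^2+O(\eta).$$
For (A), put $c_j(f)=\int f\overline{\phi_j'}$, so that $\sum|c_j(f)|^2\le C\|f\|^2$. Then
$$D=16\sum(\operatorname{Re}c_j(u))^2=16A^2\sigma(X)^2+O(\eta)+8\operatorname{Re}\sum c_j(u)^2.$$

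The last term oscillates. Let $\Pi$ be the projection onto frequencies of size at most $T^{1/4}$, and let $Z=\sum c_j(\Pi u)^2$. Then $|Z|\le C$ and $Z-\sum c_j(u)^2=O(T^{-1/4})$. The equation $Q_A''+Q_A^3=A^2Q_A$ gives
$$\|\Pi(u_{xx}+|u|^2u-A^2u)\|\le CT^{1/4}\eta.$$
Hence
$$dZ=\big(-2iA^2Z+O(T^{-5/8})\big)dt+dM^Z,$$
where the real and imaginary parts of $M^Z$ have brackets at most $C\varepsilon T$. Outside a negligible event $|M^Z|\le1$, and then $\int_0^tZ=O(T^{3/8})$ for $t\le T$.

In both cases put $m(s)=TM^P(Ts)/(4A)$ and $\tau_T=\langle m\rangle/\kappa$. By the Dambis–Dubins–Schwarz theorem, $m=b_T\circ\tau_T$, where $b_T/\sqrt\kappa$ is a standard Brownian motion, possibly on an enlarged space. Using (3), we have shown that outside a negligible event, uniformly in $s\in[0,1]$,
$$q_T(s)=\int_0^sb_T(\tau_T)+O(T^{-1/2}),\qquad\tau_T(s)=\int_0^s\sigma(q_T)^2+O(T^{-1/4}).\tag{4}$$

Part (b) now follows. The martingales $m$ have uniformly Lipschitz brackets, so they are tight and have bounded fourth moments. By (4), in any limit point $\dot q$ is a martingale with bracket $\kappa_0\int\sigma(q)^2$. Since $\sigma$ is Lipschitz, this determines the law.

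### Step 4: the LDP

Let $\mathcal H=\{b\in H^1(0,1+\sup\sigma^2):b(0)=0\}$. For $b\in\mathcal H$ consider
$$\dot q=b(\tau),\qquad\dot\tau=\sigma(q)^2,\qquad q(0)=\tau(0)=0.\tag{5}$$
A solution exists by Peano's theorem. To prove uniqueness, note that $\int_0^q\sigma^2-\int_0^\tau b$ is conserved. Suppose two solutions agree at some time, with value $(q_0,\tau_0)$.

* If $\sigma(q_0)\ne0$, the conservation law determines $q$ locally as a continuous function of $\tau$. Then $\tau$ solves a scalar autonomous equation with continuous nonvanishing right side, which has a unique solution.
* If $b(\tau_0)\ne0$, exchange the roles of $q$ and $\tau$.
* If both vanish, then $|b(\tau)|\le C\sqrt{\tau-\tau_0}$ and $\sigma(q)\le C|q-q_0|$. So $E=(q-q_0)^2+\tau-\tau_0$ satisfies $\dot E\le CE$, and both solutions stay constant.

Write $q=\Gamma(b)$ for the solution. Suppose $b_n\to b\in\mathcal H$ uniformly, and $(q_n,\tau_n)$ solves the integral form of (5) for $b_n$ with errors tending uniformly to $0$. Then $q_n\to\Gamma(b)$, by Arzelà–Ascoli and uniqueness.

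Consequently, let $\mathcal K\subset\mathcal H$ be compact in the uniform topology and let $O\supset\Gamma(\mathcal K)$ be open. There is a uniform neighbourhood $V$ of $\mathcal K$ such that, for large $T$, (4) and $b_T\in V$ imply $q_T\in O$.

Now apply Schilder's theorem to $b_T$. Take $\mathcal K$ to be a point for the lower bound, and a sublevel set of $\frac12\int b'^2$ for the upper bound. Negligible events do not matter at speed $\kappa$. We obtain the LDP with the good rate function
$$q\mapsto\inf\Big\{\tfrac12\int b'^2:\Gamma(b)=q\Big\}.$$

This function equals $I$. Given $b$, the function $k=b'(\tau)\sigma(q)$ satisfies $\ddot q=\sigma(q)k$ and $\int k^2\le\int b'^2$. Conversely, given $(q,k)$, let $\tau(s)=\int_0^s\sigma(q)^2$. For $s_1<s_2$,
$$|\dot q(s_2)-\dot q(s_1)|^2\le(\tau(s_2)-\tau(s_1))\int_{s_1}^{s_2}k^2.$$
So $b(\tau(s))=\dot q(s)$ defines a function $b$, which we extend by a constant beyond $\tau(1)$. Summing over partitions gives $b\in\mathcal H$ and $\int b'^2\le\int k^2$.

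### Step 5: the tail, and parts (c) and (d)

To finish (a) we need $\inf_{q(1)>r}I(q)=\mathcal J(r)$. We may assume that $\mathcal J(r)<\infty$ and that a minimising pair $(q,k)$ has $q(1)=r$. Extend the pair past $s=1$ with $k=1$.

There are $\mu$ arbitrarily close to $1$ with $q(\mu)>r$. This is clear if $\dot q(1)\ne0$ or $\sigma(r)>0$. Otherwise, backward uniqueness for $\ddot q=\sigma(q)k$ would give $q\equiv r$, which is impossible. The paths $q(\mu\,\cdot)$ cost at most $\frac{\mu^3}2\int_0^\mu k^2$, which tends to $\mathcal J(r)$. This proves (a).

If $\sigma(0)=0$, only $q=0$ has finite cost. If $\sigma(0)>0$, one can accelerate to speed $2r$ in a short time while $q$ stays near $0$, and then coast. So $\mathcal J(r)<\infty$.

Apply Cauchy–Schwarz to $q(1)=\int_0^1(1-s)\sigma(q)k$, and use the test path $q_r=r(3s^2-s^3)/2$. This gives
$$I(q)\ge\frac{3q(1)^2}{2\max_s\sigma(q(s))^2},\qquad\mathcal J(r)\le\frac{3r^2}{2\min_{[0,r]}\sigma^2}.\tag{6}$$
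As $r\to0$, the second inequality shows that minimisers are $O(r)$ in $C[0,1]$. So (6) gives the asymptotics in (c).

If $q(1)\ge r$, there is an interval on which $\dot q\ge0$ and $\dot q$ goes from $0$ to $r$. On this interval,
$$\tfrac23r^{3/2}=\int\sqrt{\dot q}\,\sigma(q)k\le\|\sigma\|\Big(\int k^2\Big)^{1/2}.$$
This completes (c).

For (d), we have $\|\Phi_n^*f\|\le\|f\|$. Also $\|\Phi_n^*f\|\to\|f\|$, because $\langle\Phi_n^*f,f\rangle\to\|f\|^2$. Hence $\sigma_n^2$ is bounded by, and converges locally uniformly to, the constant
$$\|Q_A'\|^2/A^2=4A/3\quad\text{for (A)},\qquad\|(Q_A^2)'\|^2/(4A^2)=16A^3/15\quad\text{for (M)}.$$
Now use (6). ∎

## 4. Proof of Theorem 2

**Lemma 4.** If $B\subset L^2$ is closed, then
$$\inf\{\mathcal C(h):u^h(T)\in B\}\le\mathcal E(B)\le\inf\{\mathcal C(h):u^h(T)\in\operatorname{int}B\}.$$

*Proof.* The first inequality follows from (F2) and $\mathcal C(-i\Phi_nk)\le\mathcal C(k)$. For the second, let $u^h(T)\in\operatorname{int}B$. The forcings $h_n=-i\Phi_n(ih)$ tend to $h$ in $L^1L^2$. By (F1), $u^{h_n}(T)\in\operatorname{int}B$ for large $n$. Apply (F2) with $k=ih$. ∎

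**Part (a).** Along (1) we have $\frac d{dt}\|u\|^2=2\langle u,h\rangle$. Therefore
$$\big|\|u(T)\|-\sqrt{m_0}\big|\le\int_0^T\|h\|\le\sqrt{2T\mathcal C(h)}.$$

If $m_0>0$, equality is attained. Let $\rho$ be any positive affine function on $[0,T]$ with $\rho(0)=\sqrt{m_0}$, and use the feedback $h=(\dot\rho/\rho)u$. Then $\|u\|=\rho$, so the solution exists on $[0,T]$, and $\|h\|=|\dot\rho|$.

If $m_0=0$, first follow the path $u=t\varphi$ for $t\le\delta$, where $0\ne\varphi\in C_c^\infty$. This costs $O(\delta)$. Then use the feedback, and let $\delta\to0$. Lemma 4 concludes the proof.

**Part (b).** Let $h$ be the forcing for which
$$u^h=e^{-iA^2t}Q_A+\delta t\,\varphi(\cdot-L).$$
Then $h\in C([0,T];\Sigma)$, and $\mathcal C(h)\le C\delta^2$ uniformly in $L$ and $\delta\le1$. For fixed $\delta$, $Y(u^h(T))\to\infty$ as $L\to\infty$. Fix $L$ with $Y(u^h(T))>R$.

Integrating the equations for $Y$ and $P$, as in [DG, proof of Proposition 3.4], gives for any forcing in $L^1(0,T;\Sigma)$
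$$Y(u^h(T))=\int_0^T\langle u^h,\,2xh+4i(T-t)h_x\rangle\,dt.$$
By the extra hypothesis and uniform boundedness, $h_n=-i\Phi_n(ih)\to h$ in $L^1(0,T;\Sigma)$. Together with (F1), this gives $Y(u^{h_n}(T))>R$ for large $n$. Since $Y$ is continuous on $\Sigma^{1/2}$, (F2) yields $\mathcal E(Y\ge R)\le C\delta^2$. Let $\delta\to0$. ∎

## 5. Soliton coordinates in $L^2$

By Lemma 4, Theorem 3 is a statement about the control problem (1). The scaling $u\mapsto Au(A^2t,Ax)$ multiplies costs by $A^3$ and reduces it to $A=1$. From now on $u_0=Q_1$, and all constants are absolute.

The forcing is only in $L^2$, so the energy is not available. We use scattering data instead, in the tradition of Kaup [K]. For stochastic KdV, Holmer and Zhang [HZ] similarly use the Lax eigenvalue as the speed. Part (iii) below is a version of the Bäcklund argument of Mizumachi and Pelinovsky [MP]; see also [KT].

The *solitons* are the functions
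$$S_{a,v,X,\theta}=e^{i\theta-iv(x-X)}Q_a(x-X).$$
A *tube* is the set of $u$ whose $L^2$ distance to $\{S_{1,0,X,\theta}\}$ is less than some $\delta>0$.

**Lemma 5.** There are a tube $U$ and smooth functions $a,v,X:U\to\mathbb R$ and $\theta:U\to\mathbb R/2\pi\mathbb Z$, with bounded derivatives of orders 1 to 3, such that the following hold.

(i) On solitons in $U$, these functions return the parameters. The functions $a$ and $v$ are invariant under translations and phase rotations.

(ii) At solitons, $\|\nabla a\|^2=a$, $\|\nabla v\|^2=a/3$ and $\langle\nabla a,\nabla v\rangle=0$.

(iii) The function $F=N-4a$ is nonnegative. Put $S(u)=S_{a(u),v(u),X(u),\theta(u)}$. On a thinner tube $U_0$, the segment from $u$ to $S(u)$ lies in $U$, and
$$\|u-S(u)\|+\|\nabla F(u)\|\le C\sqrt{F(u)}.$$

(iv) While a solution of (1) stays in $U$,
$$\dot a=\langle\nabla a,h\rangle,\qquad\dot v=\langle\nabla v,h\rangle,\qquad\dot F=\langle\nabla F,h\rangle,$$
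$$\dot X=2v+\langle\nabla X,h\rangle,\qquad\dot\theta=-a^2-v^2+\langle\nabla\theta,h\rangle.$$

*Proof. Construction and (i).* Put $p=\bar u/\sqrt2$. For $\operatorname{Re}\mu>0$ consider the Zakharov–Shabat system
$$\psi_1'=\tfrac\mu2\psi_1+p\psi_2,\qquad\psi_2'=-\bar p\psi_1-\tfrac\mu2\psi_2.\tag{7}$$
Define the solution $\psi^-=e^{\mu x/2}(m_1,m_2)$ by
$$m_1(x)=1+\int_{-\infty}^xp\,m_2,\qquad m_2(x)=-\int_{-\infty}^xe^{-\mu(x-x')}\bar p\,m_1\,dx'.$$
By Young's inequality, the $n$th term of the Volterra series for $m_1$ is at most $(\|p\|^2/\operatorname{Re}\mu)^n/n!$. So $(m_1,m_2)$ is bounded, analytic in $\mu$ and real-analytic in $p\in L^2$. Moreover $m_2\in L^2$, and $(m_1,m_2)\to(1,0)$ at $-\infty$. Define $\psi^+\sim e^{-\mu x/2}(0,1)$ at $+\infty$ in the same way.

The Wronskian $\det(\psi^-,\psi^+)$ is invariant under translations and phase rotations of $u$. For $u=Q_1$ it equals $(\mu-1)/(\mu+1)$. By the implicit function theorem, for $u$ in a tube it has a unique zero $\mu(u)$ near $1$, which is smooth in $u$. At this zero, $\psi^-=b\psi^+$ with $b\ne0$. Define the coordinates by
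$$\mu=a+iv,\qquad b=-e^{i\theta+\mu X}.$$

Translating $u$ by $x_0$ multiplies $b$ by $e^{\mu x_0}$. Multiplying $u$ by $e^{i\theta_0}$ multiplies $b$ by $e^{i\theta_0}$. So these isometries only add constants to $X$ and $\theta$, and derivative bounds near $Q_1$ extend to a tube. For $u=S_{a,v,0,0}$, direct substitution gives $\mu=a+iv$ and
$$\psi^-=-\psi^+=\tfrac12\operatorname{sech}(ax)\big(e^{-\bar\mu x/2},-e^{\bar\mu x/2}\big).\tag{8}$$
This proves (i).

*(ii)* Write $\psi=\psi^-$. Integrate the $x$-derivative of the Wronskian of the eigenfunctions of two nearby potentials, and pass to the limit. This gives
$$\delta\mu\int\psi_1\psi_2=-\int\big(\psi_2^2\,\delta p+\psi_1^2\,\delta\bar p\big).$$
Insert (8), for which $\int\psi_1\psi_2=-1/(2a)$. We get
$$\nabla a=\tfrac12e^{-ivx}Q_a,\qquad\nabla v=\tfrac i{2a}e^{-ivx}Q_a'.$$
Since $\|Q_a\|^2=4a$ and $\|Q_a'\|^2=4a^3/3$, (ii) follows.

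*(iii)* Put
$$n=\frac{|\psi_1|^2-|\psi_2|^2}{|\psi|^2},\qquad g=\frac{2\psi_1\bar\psi_2}{|\psi|^2},\qquad\tilde p=p+ag.$$
From (7),
$$an'=a^2|g|^2+2a\operatorname{Re}(p\bar g)=|\tilde p|^2-|p|^2.$$
Since $n(\mp\infty)=\pm1$, integration gives $F=2\|\tilde p\|^2\ge0$. On a thin tube $F$ is small.

Choose $x_0$ with $n(x_0)=0$. The ratio $\zeta=\psi_1/\psi_2$ satisfies $|\zeta(x_0)|=1$, $g=2\zeta/(1+|\zeta|^2)$ and
$$\zeta'=\mu\zeta+p+\bar p\zeta^2=-\bar\mu\zeta+\tilde p+\overline{\tilde p}\,\zeta^2.$$
Let $\zeta_0=\zeta(x_0)e^{-\bar\mu(x-x_0)}$. For $x\ge x_0$, as long as $|\zeta|\le2$,
$$|\zeta-\zeta_0|(x)\le5\int_{x_0}^xe^{-a(x-x')}|\tilde p|\,dx'.$$
The right side is $O(\|\tilde p\|)$ in $L^2\cap L^\infty$. By continuity, the bound therefore holds for all $x\ge x_0$. The same argument applies to $1/\zeta-1/\zeta_0$ for $x\le x_0$. Hence
$$\big\|g-\zeta(x_0)e^{iv(x-x_0)}\operatorname{sech}(a(x-x_0))\big\|\le C\|\tilde p\|.$$

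Since $p=\tilde p-ag$, the function $u$ is within $C\sqrt F$ of some soliton. The map $u\mapsto S(u)$ has bounded derivative and fixes solitons, so $\|u-S(u)\|\le C\sqrt F$. Finally, $F$ attains its minimum $0$ on solitons. So $\nabla F(S(u))=0$, and the bound on $\nabla F(u)$ follows.

*(iv)* When $h=0$, $p$ solves $ip_t+p_{xx}+2|p|^2p=0$. For Schwartz solutions, the classical evolution of scattering data [ZS] is $\dot\mu=0$, $\dot b=-i\mu^2b$. Thus the derivative of $(a,v,X,\theta)$ at $f$ in the direction $-i(f_{xx}+|f|^2f)$ is $(0,0,2v,-a^2-v^2)$. By density this holds for all $f\in U\cap H^2$. The chain rule gives (iv) for smooth data and forcing. The integrated form extends to the general case by (F1). ∎

Put $\ell=\int_0^T\|h\|\,dt$. While $u^h\in U_0$, Lemma 5 gives $|\dot a|+|\dot v|\le C\|h\|$ and $|\dot F|\le C\sqrt F\|h\|$. By a continuity argument, there is $\ell_0\in(0,1]$ such that, if $\ell\le\ell_0$, then $u^h$ stays in $U_0$ and
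$$|a-1|+|v|+\sqrt F+\|u-S(u)\|\le C\ell\quad\text{on }[0,T].\tag{9}$$

The radiation has size $\sqrt F$. The next lemma shows that its effect on time averages is only of order $F$.

**Lemma 6 (averaging).** Let $G:U\to\mathbb R$ be smooth with bounded first and second derivatives. Suppose that $G$ is invariant under translations and phase rotations, and vanishes on solitons. If $\ell\le\ell_0$, then for all $\chi\in C^1[0,1]$ and $t\le T$,
$$\Big|\int_0^t\chi(t'/T)\,G(u^h(t'))\,dt'\Big|\le C_G\|\chi\|_{C^1}\Big(1+\int_0^tF\Big).$$

*Proof.* Put $\tilde u(t,x)=e^{-i\theta}u(t,x+X)$, $S_0=S_{a,v,0,0}$ and $w=\tilde u-S_0$. Then $\|w\|^2\le CF$. By Lemma 5(iv),
$$\tilde u_t=i\mathcal N(\tilde u)+O_{H^{-1}}(\|h\|),\qquad\mathcal N(f)=-f_{xx}-2ivf_x+(a^2+v^2)f-|f|^2f.$$
We have $\mathcal N(S_0)=0$. The linearisation $L=\mathcal N'(S_0)$ is conjugate, by $e^{-ivx}$, to the operator in (F3). It is therefore self-adjoint and Fredholm, with kernel spanned by $\partial_xS_0$ and $iS_0$.

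By invariance of $G$, the vector $\nabla G(S_0)$ is orthogonal to this kernel. Let $\Pi_0$ be the orthogonal projection onto the kernel, and put
$$z_{a,v}=(L+\Pi_0)^{-1}\nabla G(S_0).$$
Then $Lz_{a,v}=\nabla G(S_0)$, and $z_{a,v}$ is a $C^1$ function of $(a,v)$ with values in $H^2$.

The function $\Xi(t)=\langle\tilde u,iz_{a,v}\rangle$ is bounded and absolutely continuous. Pointwise, $\mathcal N(\tilde u)-Lw=O(|w|^2+|w|^3)$. Therefore
$$\dot\Xi=\langle w,\nabla G(S_0)\rangle+O\big(F(1+\|u\|_\infty)+\|h\|\big).$$
Taylor's formula gives $G(u)=G(\tilde u)=\langle w,\nabla G(S_0)\rangle+O(F)$. Hence
$$G(u)=\dot\Xi+O\big(F(1+\|u\|_\infty)+\|h\|\big).$$

After an integration by parts, $\dot\Xi$ contributes $O(\|\chi\|_{C^1})$. On each interval $[k,k+1]\subset[0,t]$, (F1) and $|\dot F|\le C\|h\|$ give
$$\int_k^{k+1}F\|u\|_\infty\le C\sup_{[k,k+1]}F\le C\int_k^{k+1}(F+\|h\|).$$
The last, incomplete interval contributes $O(1)$. Sum over $k$ and use $\ell\le1$. ∎

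By Lemma 5, the Gram matrix of $(\nabla a,\nabla v,\nabla F)$ is
$$\operatorname{diag}(a,\ a/3,\ 0)+(G_{jk})_{1\le j,k\le3},\tag{10}$$
where each $G_{jk}$ satisfies the hypotheses of Lemma 6.

## 6. Proof of Theorem 3

Put $y=R/T\le y_0$. We use a Hamilton–Jacobi verification argument with an extra term that penalises radiation.

### Step 1: a Riccati equation

For small real $\lambda$ and $s\in[0,1]$, define $\alpha$ and $\beta$ by
$$\beta=2\lambda(1-s),\qquad\alpha'+\tfrac12\alpha^2+\tfrac16\beta^2=0,\qquad\alpha(1)=0.\tag{11}$$
The solution is analytic in $\lambda^2$, and
$$\alpha=\tfrac29\lambda^2(1-s)^3+\tfrac2{567}\lambda^4(1-s)^7+O(\lambda^6).$$
The substitution $\alpha=2r'/r$ gives $r''+\frac{\lambda^2}3(1-s)^2r=0$ with $r'(1)=0$. For $\lambda>0$ this is solved by
$$r=\sqrt{1-s}\;J_{-1/4}\big(\lambda(1-s)^2/(2\sqrt3)\big).$$
The identity $(x^{1/4}J_{-1/4}(x))'=-x^{1/4}J_{3/4}(x)$ then shows that $\alpha(0)=\Lambda(\lambda)$.

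Let $a_*(s)=\exp\int_0^s\alpha$. Differentiating (11) in $\lambda$ gives $(a_*\partial_\lambda\alpha)'=-\frac23(1-s)\beta a_*$. So
$$\Lambda'(\lambda)=\frac23\int_0^1(1-s)\beta a_*\,ds.\tag{12}$$

### Step 2: an identity for all small forcings

Let $\ell\le\ell_0$. Let $\gamma(s)=\gamma_0(1-s)$ with $0\le\gamma_0\le|\lambda|$. Evaluate $\alpha,\beta,\gamma$ at $s=t/T$, and put
$$\mathcal S=\alpha a+\beta v+\gamma F+\frac\lambda TX,\qquad\xi=\alpha\nabla a+\beta\nabla v+\gamma\nabla F.$$
Then $\mathcal S(0)=\Lambda(\lambda)$ and $\mathcal S(T)=\lambda X(T)/T$. Since $\beta'=-2\lambda$, Lemma 5(iv) gives
$$\dot{\mathcal S}=\frac{\alpha'a-\gamma_0F}T+\langle\xi,h\rangle+O\Big(\frac{|\lambda|\,\|h\|}T\Big).$$

Complete the square:
$$\langle\xi,h\rangle=\frac T2\|h\|^2+\frac{\|\xi\|^2}{2T}-\frac T2\Big\|h-\frac\xi T\Big\|^2.$$
By (10), $\|\xi\|^2$ equals $(\alpha^2+\beta^2/3)a$ plus a combination of the $G_{jk}$ whose coefficients are $O(\lambda^2)$ in $C^1[0,1]$. By (11), the first part cancels $\alpha'a/T$. Lemma 6 applies to the second part. Integrating, we get
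$$T\mathcal C(h)=\frac{\lambda X(T)}T-\Lambda(\lambda)+\frac T2\int_0^T\Big\|h-\frac\xi T\Big\|^2+\frac{\gamma_0}T\int_0^TF+\mathrm{Err},\tag{13}$$
where
$$|\mathrm{Err}|\le\frac CT\Big(\lambda^2+|\lambda|\ell+\lambda^2\int_0^TF\Big).$$

We also need to relate the events to $X(T)$. By (9), at time $T$,
$$\int\operatorname{sgn}(x-R)|u|^2=4a\tanh\big(a(X-R)\big)+O(\ell),\tag{14}$$
$$2-\int_{-R}^R|u|^2=2a\tanh\big(a(|X|-R)\big)+O(\ell+e^{-R}).\tag{15}$$
If $R\ge\log T\ge1$, then $e^{-R}\le1/T\le y$.

### Step 3: lower bound on the cost

Suppose $u^h(T)\in B_R$. We may assume that $T\mathcal C(h)\le\mathcal G(y)$, which is at most $2y^2$ for small $y_0$. Then $\ell\le\sqrt{2T\mathcal C(h)}\le2y\le\ell_0$. By (14), $X(T)\ge R-Cy$.

Choose $\lambda$ with $\Lambda'(\lambda)=y$, so that $\lambda\asymp y$, and take $\gamma_0=|\lambda|^{3/2}$. For small $y_0$, the term $\gamma_0\int F$ in (13) absorbs the error $C\lambda^2\int F$. Hence
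$$T\mathcal C(h)\ge\lambda y-\Lambda(\lambda)-Cy^2/T=\mathcal G(y)-Cy^2/T.\tag{16}$$

If instead $u^h(T)\in B'_R$ and $R\ge\log T$, then (15) gives $|X(T)|\ge R-Cy$. Giving $\lambda$ the sign of $X(T)$, we again obtain (16).

### Step 4: a forcing that attains the bound

Let $\lambda>0$ be small. Take $\gamma_0=0$ and use the feedback
$$h=\xi/T=(\alpha\nabla a+\beta\nabla v)/T.$$
Then $\ell\le C\lambda$. By (F1) and (9), the solution exists on $[0,T]$ and stays in $U_0$.

By (10), $\dot F=(\alpha G_{13}+\beta G_{23})/T$. Lemma 6 gives
$$F(t)\le\frac{C\lambda}T\Big(1+\int_0^tF\Big).$$
Gronwall's inequality now yields $\int_0^TF\le C$.

Apply (10) and Lemma 6 to the equations for $a$ and $v$:
$$a(t)=1+\frac1T\int_0^t\alpha a+O(\lambda/T),\qquad v(t)=\frac1{3T}\int_0^t\beta a+O(\lambda/T).$$
Thus $a(t)=a_*(t/T)+O(\lambda/T)$. Integrating the equation for $X$ and using (12), we get
$$X(T)=T\Lambda'(\lambda)+O(\lambda).$$
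The square in (13) vanishes, so
$$T\mathcal C(h)=\mathcal G(\Lambda'(\lambda))+O(\lambda^2/T).$$

Now choose $\lambda$ with $\Lambda'(\lambda)=y(1+C_1/T)$, and require $T_0\ge C_1$. Then
$$X(T)=R+C_1y+O(y),\qquad\ell=O(y),$$
with constants independent of $C_1$. Fix $C_1$ large, and then $y_0$ small. By (14), $u(T)$ lies in the interior of $B_R$. If $R\ge\log T$, then by (15) it also lies in the interior of $B'_R$. The cost satisfies
$$T\mathcal C(h)\le\mathcal G(y)+Cy^2/T.\tag{17}$$

Since $\mathcal G(y)\asymp y^2$, inequalities (16) and (17), together with Lemma 4, prove Theorem 3. ∎
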